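\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ver}{\mathsf M}
\newcommand{\Di}{\slashed D}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}

\title{Classification of Source Operators\\ for Tensor Products of Spinorial Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

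\begin{document}
\maketitle

\begin{abstract}
Let $\pi_\lambda$ and $\pi'_\mu$ be the principal series of $G=\Spin_0(1,n+1)$, $n\ge3$, induced from an irreducible Clifford module and its dual. Clerc and Koufany found a covariant differential operator, or source operator, from $\pi_\lambda\otimes\pi'_\mu$ to $\pi_{\lambda+1}\otimes\pi'_{\mu+1}$. We give a closed formula for a basis of all source operators from $\pi_\lambda\otimes\pi'_\mu$ to $\pi_{\lambda'}\otimes\pi'_{\mu'}$, for all values of the four parameters. We then find exactly the pairs $(\lambda,\mu)$ for which every symmetry breaking differential operator on $\pi_\lambda\otimes\pi'_\mu$ comes from a source operator with values in a tensor product of principal series. For two arbitrary principal series, the obstruction is computed when $n$ is odd, and shown to be finite-dimensional when $n$ is even.
\end{abstract}

\section{Introduction}

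The construction of \emph{symmetry breaking differential operators} (SBDO) is part of a program of T.~Kobayashi, see~\cite{kp}. For tensor products, the \emph{source operator method} \cite{bc,bck,c} obtains them by restricting to the diagonal a covariant differential operator on a product of two flag manifolds. The main theorem of Clerc and Koufany \cite[Theorem~4.2]{ck} provides such an operator $E_{\lambda,\mu}$, of order~$4$, for the spinorial series. By iteration it gives one SBDO of each even order with values in $k$-forms. Two questions arise. What are all the source operators? Do they produce all the SBDO?

Our main theorem (Theorem~\ref{main}) answers the first question for the spinorial series, with no condition on the parameters. The operator $E_{\lambda,\mu}$ is one instance of formula~\eqref{closed}. Another is the third order operator~\eqref{third}, which shifts only one parameter.

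The answer to the second question is positive exactly outside an explicit discrete set of pairs $(\lambda,\mu)$, which depends on the parity of $n$ (Theorem~\ref{sharp}). For example, the energy--momentum tensor of the Dirac field comes from a source operator if $n$ is even, and does not if $n\ge3$ is odd. We study this question for arbitrary principal series, through a module which we call the \emph{defect}. For $n$ odd the defect is computed in all cases (Theorem~\ref{odd}). For $n$ even it is finite-dimensional (Theorem~\ref{even}). In the even spinorial case we decide when it vanishes, but when it does not, we determine it only in part (Proposition~\ref{twistor}).

Twisting by finite-dimensional representations is the translation principle of \cite{er,fo}. The operators on one factor that we use are the weight-shifting operators of \cite{kks}, where they are counted for generic weights and contracted in pairs to produce three-point structures. Kroeske \cite{kr} constructs bilinear pairings by related means, away from some excluded weights. Here the points are that all source operators are such contractions, and that singular parameters are included. The constants in~\eqref{gamma} are those of Nakahama's norm computation \cite{na}, and dividing by such constants is the device used for scalar brackets in~\cite{pz}. The use of cup products in Section~\ref{Sodd} is inspired by \cite{cd,dr}.

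We assume $n\ge3$, except in Section~\ref{Slow}.

\section{The conformal spin group and the spinorial representations}

\subsection{The principal series}

As in \cite{ck}, let $G=\Spin_0(1,n+1)$, $P=MAN$, $M=\Spin(n)$ and $\overline N=\{\overline n_x\}\simeq\mathbb R^n$. The characters $\chi_\lambda$ of $A$ are normalized so that $A$ acts on $\n$ by $\chi_1$. Lie algebras are complexified, and $m=\lfloor n/2\rfloor$.

A \emph{type} is a representation $W=(\sigma,\lambda)=\sigma\otimes\chi_\lambda$ of $MA$, where $\sigma$ is irreducible with highest weight $(\sigma_1,\dots,\sigma_m)$. We call $\lambda$ its \emph{weight}. For a sum of types $X$, we write $X[j]$ for the part of weight $j$ and $X_{>j}$ for the part of weight $>j$. If $W$ is a finite sum of types, $\pi_W$ is the representation induced from $W$, without normalization. Let $\nabla(W)$ be the $\g$-module of $W$-valued polynomials in its non-compact picture.

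The algebra $R=U(\n)$ is a polynomial ring in $n$ variables. Let $R_+=\n R$, and let $q\in R$ be the $M$-invariant quadratic element. A \emph{$P$-module} is an $R$-module with a compatible action of $MA$ which is a sum of types. Put $H_p(X)=H_p(\n,X)$ and $X\otimes_RY=H_0(X\otimes Y)$. The spaces $H_p(X\otimes Y)$ are the corresponding Tor groups.

The letter $F$ always denotes a finite-dimensional $G$-module. The $R$-module $F\otimes X$ has a finite filtration with quotients $X$. So it is free if $X$ is free, and torsion if $X$ is torsion. For a $(\g,MA)$-module $X$, evaluation at $0$ gives
\begin{equation}\label{frob}
\Hom_\g(X,\nabla(W))=\Hom_{MA}(H_0(X),W).
\end{equation}
In the same way, by the duality theorem \cite[Theorem~2.9]{kp}, the SBDO $B\colon\pi_{W_1}\otimes\pi_{W_2}\to\pi_U$ correspond bijectively to the maps
\[
B_0\in\Hom_{MA}\big(\nabla(W_1)\otimes_R\nabla(W_2),U\big),\qquad B_0(u\otimes v)=B(u\otimes v)(0).
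\]

\subsection{Generalized Verma modules}

Let $\Ver(W)=R\otimes W$ be the generalized Verma module and, for a type $W$, let $L(W)$ be its irreducible quotient. The module $\nabla(W)$ is the dual of $\Ver(W)$ in the category $\mathcal O$. It is finitely generated over $R$, it has socle $L(W)$, and it is free if it is irreducible.

Let $F$ be irreducible with highest weight $(f_0,\dots,f_m)$, and put $V_p(F)=H_p(F)$. By Kostant's theorem \cite{ko},
\begin{equation}\label{kostant}
V_p(F)=\big((f_0+1,\dots,f_{p-1}+1,f_{p+1},\dots,f_m),\ p-f_p\big),\qquad p<n/2.
\end{equation}
The type $V_{n-p}(F)$ has weight $n-p+f_p$, and the same $\sigma$ up to the sign of $\sigma_m$. If $n=2m$, then $V_m(F)$ is a sum of two types with $\sigma=(f_0+1,\dots,f_{m-2}+1,\pm(f_{m-1}+1))$, whose weights are $m-f_m$ and $m+f_m$. In particular,
\begin{equation}\label{large}
\text{for $0<p<n$, the types in $V_p(F)$ have $\sigma_1=f_0+1$ and weight $\ge1-f_0$.}
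\end{equation}
These types do not occur in any $F\otimes\chi_\lambda$. The modules $\Ver_p=\Ver(V_p(F))$ form a resolution of $F$ \cite{le}, which is its minimal free resolution over $R$. Let $Z_p(F)$ be the cokernel of $\Ver_{p+1}\to\Ver_p$. Thus $Z_0(F)=F$, and $Z_p(F)\subset\Ver_{p-1}$ for $p\ge1$.

For $n$ odd, call $(\sigma,\lambda)$ \emph{long} if $n/2-\lambda$ is positive and lies in $\sigma_1+\mathbb Z$. We quote the following part of the known structure of these modules (\cite{boc}, \cite[Section~4.4]{stv}).

\begin{prop}\label{structure}
$(i)$ Let $n$ be odd. The modules $Z_p(F)$, $0\le p\le n$, are irreducible. If $(\sigma,\lambda)$ is long, the maximal submodule of $\Ver(\sigma,\lambda)$ is $\Ver(\sigma,n-\lambda)$, which is irreducible. If $W$ is neither long nor of the form $V_p(F)$, then $\Ver(W)$ is irreducible.

$(ii)$ Let $n$ be even and $\Ver(\sigma,\lambda)$ be reducible. Then $\lambda$ is real, and if $\lambda\ge m+|\sigma_m|$, then $L(\sigma,\lambda)=Z_p(F)$ for some $F$ and some $p>m$.
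\end{prop}

\begin{lem}\label{torsion}
Let $X$ be a $(\g,MA)$-module which is torsion over $R$, and let $(\sigma,\lambda)$ occur in $H_0(X)$. Then $\lambda\le m$ if $n$ is odd, and $\lambda<m+|\sigma_m|$ if $n$ is even.
\end{lem}

\begin{proof}
By \eqref{frob}, $\nabla(\sigma,\lambda)$ has a non-zero torsion submodule, so $L(\sigma,\lambda)$ is torsion. The modules $\Ver(W)$ and $Z_p(F)$, $p\ge1$, are torsion-free. Now apply Proposition~\ref{structure}.
\end{proof}

\subsection{The representation induced from a Clifford module}

Let $(\Sp,\rho)$ be an irreducible Clifford module, with $\rho(x)^2=-|x|^2$ and Dirac operator $\Di$. Write $\pi_\lambda$ and $\nabla_\lambda$ for the objects induced from $(\Sp,\lambda)$. Primes refer to the dual module $(\Sp',\rho')$. Put
\[
\cD=\tfrac{n-1}2-\mathbb N,\qquad \cT=-\tfrac12-\mathbb N,\qquad\mathbb N=\{0,1,\dots\}.
\]
These sets are disjoint if $n$ is odd, and $\cT\subset\cD$ if $n$ is even.

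We parametrize $\n$ by $\xi\mapsto K_\xi$ in such a way that, with $\mathcal E$ the Euler operator, $K_\xi$ acts on $\nabla_\lambda$ by
\begin{equation}\label{K}
\langle\xi,x\rangle\big(\mathcal E+\lambda+\tfrac12\big)-\tfrac12|x|^2\partial_\xi+\tfrac12\rho(x)\rho(\xi),
\end{equation}
where $\partial_\xi$ is the derivative in the direction $\xi$. Identify $R$ with $\C[x]$ by $K_\xi\mapsto\langle\xi,x\rangle$, and $\Ver(\Sp,\lambda)$ with $\cP=\C[x]\otimes\Sp$. For odd $d$, let $C_d=\cP/\rho(x)^d\cP$. If $\lambda\in\cD$ and $d=n-2\lambda$, then $\Di^d$ intertwines $\pi_\lambda$ and $\pi_{n-\lambda}$ \cite{co}. Dually, $C_d$ is then a quotient $\g$-module of $\Ver(\Sp,\lambda)$.

Recall the Fischer decomposition $\cP=\bigoplus_{j,l}\rho(x)^j\mathcal M_l$, where $\mathcal M_l$ is the kernel of $\Di$ in degree~$l$ \cite{dss}. To the summand $(j,l)$ attach $r=l+\lfloor j/2\rfloor$, $s=\lceil j/2\rceil$, and the product
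\begin{equation}\label{gamma}
\prod_{k=0}^{r-1}\big(\lambda+\tfrac12+k\big)\ \prod_{k=0}^{s-1}\big(\lambda-\tfrac{n-1}2+k\big).
\end{equation}
Let $\cI^i_\lambda$ be the sum of the summands for which at least $i$ factors vanish, so that $\cI^3_\lambda=0$. Define an operator $Q^i_\lambda$ as follows. On a summand where exactly $i$ factors vanish, it divides by the product of the other factors. On the remaining summands it is $0$. If $\lambda\notin\cD\cup\cT$, then $\cI^1_\lambda=0$ and $Q^0_\lambda$ is division by~\eqref{gamma}.

\begin{prop}\label{layers}
The $\cI^i_\lambda$ are $R$-submodules of $\cP$, and the maps $Q^i_\lambda$ induce an isomorphism of $P$-modules $\nabla_\lambda\simeq\bigoplus_i\cI^i_\lambda/\cI^{i+1}_\lambda$. The proper non-zero terms of the filtration are $Z_1(F_\lambda)$ if $\lambda\in\cT$, where $F_\lambda$ is the finite-dimensional socle of $\nabla_\lambda$, and $\rho(x)^{n-2\lambda}\cP$ if $\lambda\in\cD$. When both occur, the first contains the second.
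\end{prop}

\begin{proof}
The operator \eqref{K} is $\frac12[\Omega,\langle\xi,x\rangle]$, where $\Omega=\mathcal E^2+2\lambda\mathcal E-\frac12|x|^2\Delta+\rho(x)\Di$. On the summand $(j,l)$, the operators $|x|^2\Delta$ and $\rho(x)\Di$ act by $j(j+2l+n-2)$ and $-j$ if $j$ is even. They act by $(j-1)(j+2l+n-1)$ and $-(j+2l+n-1)$ if $j$ is odd. In both cases
\[
\Omega=r(r+2\lambda)+s(s+2\lambda-n).
\]
As $\Di^3$ kills $\langle\xi,x\rangle\mathcal M_l$, multiplication by $\langle\xi,x\rangle$ maps $(j,l)$ into the sum of $(j,l+1)$, $(j+1,l)$ and $(j+2,l-1)$. Each of these components raises exactly one of $r,s$ by $1$. The same component of $K_\xi$ is obtained on multiplying by $\lambda+\frac12+r$ or $\lambda-\frac{n-1}2+s$ respectively, which is the new factor in~\eqref{gamma}. This proves the first assertion.

If $\lambda\in\cD$, the second product vanishes exactly when $j\ge n-2\lambda$. If $\lambda\in\cT$, the first vanishes exactly when $r\ge\frac12-\lambda$. As $s\le r+1$, in this case it vanishes whenever the second does, and $\cP/\cI^1_\lambda$ is finite-dimensional. Finally $\cP/\cI^1_\lambda$ is the submodule of $\nabla_\lambda$ generated by the constants, that is, the socle.
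\end{proof}

\section{The source operators}

\subsection{Definition of the source operators and the main theorem}

A \emph{source operator} is a differential operator on $G/P\times G/P$ which intertwines $\pi_{W_1}\otimes\pi_{W_2}$ and $\pi_{W_1'}\otimes\pi_{W_2'}$ for the diagonal action of $G$.

Let $a,b\in\mathbb Z$, let $F$ be irreducible, and let
\begin{equation}\label{data}
\alpha\in\Hom_M(\Sp,F^*[-a]\otimes\Sp),\qquad\beta\in\Hom_M(\Sp',F[-b]\otimes\Sp').
\end{equation}
The pairing of $F^*$ with $F$ gives an $\End(\Sp\otimes\Sp')$-valued polynomial, independent of $\lambda$ and $\mu$,
\[
\varphi(z;\xi,\zeta)=\big\langle\overline n_z\exp(K_\xi)\alpha,\ \exp(K_\zeta)\beta\big\rangle.
\]
Extend $\alpha$ to an $R$-linear map on $\cP$. The \emph{depth} of $\alpha\ne0$ is the largest $i$ such that $\alpha(\cI^i_\lambda)\ne0$. It is $0$ unless $\lambda\in\cD\cup\cT$. The depth $j$ of $\beta$ is defined in the same way from $\mu$. Put
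\begin{equation}\label{closed}
E^{\alpha,\beta}f(x,y)=\varphi(x-y;\partial_s,\partial_t)\,\big(Q^i_\lambda\otimes Q^j_\mu\big)f(x+s,y+t)\big|_{s=t=0},
\end{equation}
where $Q^i_\lambda$ and $Q^j_\mu$ act on the Taylor series in $s$ and in $t$.

\begin{theor}\label{main}
Let $\lambda,\mu,\lambda',\mu'\in\C$, $a=\lambda'-\lambda$ and $b=\mu'-\mu$. Consider the source operators from $\pi_\lambda\otimes\pi'_\mu$ to $\pi_{\lambda'}\otimes\pi'_{\mu'}$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] There is a non-zero one if and only if $a$ and $b$ are integers.
\item[$(ii)$] If $\lambda$ and $n-\lambda'$ lie in $\cD$, each of them is $E\circ(\Di^{n-2\lambda}\otimes\id)$ for a unique source operator $E$ on $\pi_{n-\lambda}\otimes\pi'_\mu$. The same holds in the second variable if $\mu$ and $n-\mu'$ lie in $\cD$.
\item[$(iii)$] Suppose that $a,b\in\mathbb Z$ and that neither condition in $(ii)$ holds. Then the operators $E^{\alpha,\beta}$ form a basis, when $F$ runs through the irreducible modules and $\alpha,\beta$ through bases of the spaces \eqref{data} adapted to the filtrations by depth.
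\end{enumerate}
\end{theor}

Since $\lambda\in\cD$ implies $n-\lambda\notin\cD$, part $(ii)$ reduces every case to $(iii)$. The basis is counted in Lemma~\ref{count}.

\subsection{Source operators and matrix coefficients}

For a section $u$, let $u_x$ be the Taylor series of $u(x+\cdot)$ at $0$.

\begin{prop}\label{general}
For any $W_1,W_2,W_1',W_2'$, the space of source operators is isomorphic to
\[
\bigoplus_{F\ \mathrm{irreducible}}\Hom_P\big(\nabla(W_1),F^*\otimes W_1'\big)\otimes\Hom_P\big(\nabla(W_2),F\otimes W_2'\big).
\]
The operator attached to $\alpha\otimes\beta$ is $E(u\otimes v)(x,y)=\langle\overline n_x\alpha(u_x),\overline n_y\beta(v_y)\rangle$.
\end{prop}

\begin{proof}
View sections as functions on $G$. For a source operator $E$, put $\Phi_{u,v}(g)=E(u\otimes gv)(1,g)$. This smooth function depends only on the jets of $u$ and $v$ of a fixed order at the origin, and
\begin{equation}\label{bi}
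\Phi_{pu,p'v}(pgp'^{-1})=(p\otimes p')\,\Phi_{u,v}(g),\qquad p,p'\in P.
\end{equation}
Conversely, any such family defines a source operator, by $E(u\otimes v)(g,h)=\Phi_{g^{-1}u,h^{-1}v}(g^{-1}h)$.

The components of the $\Phi_{u,v}$ span a finite-dimensional space $\mathcal V$, stable under left and right translation by $P$. Take $p=p'\in A$ in \eqref{bi}. It shows that $\mathcal V|_{\overline N}$ is spanned by smooth homogeneous functions, which are polynomials. So the functions $z\mapsto f(\overline n_zp)$, for $f\in\mathcal V$ and $p\in P$, are polynomials of bounded degree. As $\overline NP$ is dense, a power of $\overline\n$, acting on the left, kills $\mathcal V$. Hence $U(\g)\mathcal V=U(\overline\n)\mathcal V$ is finite-dimensional. Since $G$ is connected, $\mathcal V$ lies in the space $\bigoplus_FF^*\otimes F$ of matrix coefficients. Decomposing \eqref{bi} along this sum gives the result.
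\end{proof}

\begin{lem}\label{count}
The space $\Hom_M(\Sp,F[j]\otimes\Sp)$ is zero unless $j$ and the $f_i$ are integers. In that case its dimension is
\[
\epsilon\cdot\#\big(\{f_1-1,f_1\}\cap[0,f_0-|j|]\big),
\]
where $\epsilon=0$ if $n\ge4$ and $|f_2|\ge2$, $\epsilon=2$ if $n$ is even and $f_m=0$, and $\epsilon=1$ otherwise.
\end{lem}

\begin{proof}
The first assertion follows from the action of $-1\in M$. Let $\sigma$ have integer entries. The module $\sigma^*\otimes\Sp$ contains once each dominant weight $\sigma^*+(\pm\frac12,\dots,\pm\frac12)$. The part of degree $\ell$ of $\cP$ contains once each dominant weight $(l+\frac12,\frac12,\dots,\pm\frac12)$ with $0\le l\le\ell$. So
\[
\dim\Hom_M(\Sp,R[\ell]\otimes\sigma\otimes\Sp)=\epsilon\cdot\#\big(\{\sigma_1-1,\sigma_1\}\cap[0,\ell]\big),
\]
with $\epsilon$ defined from $\sigma$ in place of $(f_1,\dots,f_m)$. Using the non-trivial element of the Weyl group of~$A$, we may assume $j\le0$. Compute $F[j]$ from the resolution $\Ver_\bullet$. The term $\Ver_n[j]$ is zero, and by \eqref{large} the terms with $0<p<n$ contribute nothing. The term $p=0$ gives the stated number.
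\end{proof}

\subsection{The proof of the main theorem}

By Proposition~\ref{general}, it suffices to describe, for $W'=(\Sp,\lambda')$, the space
\begin{equation}\label{onefactor}
\Hom_P(\nabla_\lambda,F^*\otimes W')=\Hom_\g(F\otimes\nabla_\lambda,\nabla_{\lambda'}).
\end{equation}
If it is non-zero, then $-1\in M$ acts trivially on $F$. So the weights of $F$ are integers, and $a\in\mathbb Z$.

Suppose that $\lambda,n-\lambda'\in\cD$. The map $\Di^{n-2\lambda}\colon\nabla_\lambda\to\nabla_{n-\lambda}$ is onto, and both modules have rank $\dim\Sp$ over $R$. Hence its kernel is torsion. As $\nabla_{\lambda'}$ is free by Proposition~\ref{layers}, every map in \eqref{onefactor} factors uniquely through $\Di^{n-2\lambda}$. This proves $(ii)$.

Now assume the hypotheses of $(iii)$. We claim that every $P$-map $\cI^i_\lambda\to F^*\otimes W'$ extends to~$\cP$. It is enough to show that $H_1(F\otimes\cP/\cI^i_\lambda)$ has no type in common with $W'$. There are two non-trivial cases. If $\cP/\cI^i_\lambda=F_\lambda$, this follows from \eqref{large}, because a spinor has $|\sigma_1|=\frac12$.

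If $\cP/\cI^i_\lambda=C_d$ with $d=n-2\lambda$, then $\lambda\in\cD$, and the hypotheses give $\lambda'<n/2$. The space $H_1(F\otimes C_d)$ is the kernel of
\[
\Big(\sum_kK_{e_k}\otimes\rho(e_k)\Big)^d\colon\ F\otimes(\Sp,n-\lambda)\to F\otimes(\Sp,\lambda).
\]
The cokernel of the transposed map, tensored by $\chi_n$, is $H_0(F^*\otimes C'_d)$. So a spinor of weight $\lambda'$ in the kernel gives, by \eqref{frob}, a non-zero map from $F^*\otimes C'_d$ to $\nabla'_{n-\lambda'}$. The first module is torsion and the second is free. This is impossible, and the claim follows.

By the claim, $\Hom_P(\cI^i_\lambda/\cI^{i+1}_\lambda,F^*\otimes W')$ is the space of $\alpha$ of depth $\le i$ modulo those of depth $<i$. By Proposition~\ref{layers}, the maps $\alpha\circ Q^i_\lambda$ therefore form a basis of \eqref{onefactor}. For $p\in\cP$ we have $\alpha(p)=\exp(K_{\partial_s})\alpha\,p(s)|_{s=0}$. Thus the formula of Proposition~\ref{general} becomes \eqref{closed}, which proves~$(iii)$. The existence in $(i)$ follows from $(ii)$, $(iii)$ and Lemma~\ref{count}.\qed

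\subsection{Two examples}

Put $z=x-y$, $c_\lambda=(2\lambda+1)(2\lambda-n+1)$ and $T_k=(2\lambda-n+1)\partial/\partial x_k-\rho(e_k)\Di_x$. Define $T'_k$ similarly from $\mu$, $\rho'$ and $y$. For generic $\lambda$, formula \eqref{gamma} gives
\[
(\partial_kQ^0_\lambda p)(0)=2c_\lambda^{-1}(T_kp)(0),\qquad(\Delta Q^0_\lambda p)(0)=4c_\lambda^{-1}(\Delta p)(0).
\]
Realize $F=\C^{n+2}$ as the span of $1,x_k,|x|^2$ in $\nabla(\C,-1)$, with the invariant form $\langle|\cdot-c|^2,f\rangle=f(c)$. Then $\exp(K_\xi)1=1-\langle\xi,x\rangle+\frac14|\xi|^2|x|^2$ and $\exp(K_\xi)x_k=x_k-\frac12\xi_k|x|^2$. For $\alpha=\beta=1\otimes\id$ we find
\[
16\varphi=|z|^2|\xi|^2|\zeta|^2+4\langle z,\xi\rangle|\zeta|^2-4\langle z,\zeta\rangle|\xi|^2+4|\xi-\zeta|^2.
\]
So $c_\lambda c_\mu E^{\alpha,\beta}$ equals
\[
|z|^2\Delta_x\otimes\Delta_y+2\sum_k\big(z_kT_k\otimes\Delta_y-z_k\Delta_x\otimes T'_k-T_k\otimes T'_k\big)+c_\mu\Delta_x\otimes\id+c_\lambda\id\otimes\Delta_y.
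\]
This is the operator $E_{\lambda,\mu}=F_{-2\lambda-2,-2\mu-2}$ of \cite[Section~4]{ck}. For the same $\alpha$ and $\beta=\sum_kx_k\otimes\rho'(e_k)$, we get a multiple of
\begin{equation}\label{third}
(2\mu-n+1)\sum_k(z_k\Delta_x+T_k)\otimes\rho'(e_k)-\Big(|z|^2\Delta_x+2\sum_kz_kT_k+c_\lambda\Big)\otimes\Di'_y.
\end{equation}
By continuity, it intertwines $\pi_\lambda\otimes\pi'_\mu$ and $\pi_{\lambda+1}\otimes\pi'_\mu$ for all $\lambda,\mu$.

\section{The SBDO which come from source operators}

\subsection{The defect}

For $\Psi\in\Hom_{MA}(W_1'\otimes W_2',U)$, let $\widetilde\Psi$ be restriction to the diagonal followed by $\Psi$. A SBDO $B$ \emph{comes from a source operator} if $B=\widetilde\Psi\circ E$ for some $\Psi$ and some source operator $E$. Here $W_1'$ and $W_2'$ may be any finite sums of types.

Let $X,Y$ be finitely generated $R$-modules. A linear form on $X\otimes_RY$ is \emph{elementary} if it is $u\otimes v\mapsto\langle\alpha u,\beta v\rangle$ for some $F$, $\alpha\in\Hom_R(X,F^*)$ and $\beta\in\Hom_R(Y,F)$. The \emph{defect} $\cK(X,Y)$ is the common kernel of the elementary forms. Equivalently, it is the common kernel of the maps
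\[
\kappa_F\colon\ X\otimes_RY\to H_0(X\otimes F)\otimes H_0(F^*\otimes Y)
\]
induced by $\C\to F\otimes F^*$. The defect is an $R$-submodule, and it is functorial and additive in $X$ and~$Y$. It is stable under $MA$ if $X$ and $Y$ are $P$-modules.

\begin{prop}\label{criterion}
A SBDO $B$ on $\pi_{W_1}\otimes\pi_{W_2}$ comes from a source operator if and only if $B_0$ vanishes on $\cK(\nabla(W_1),\nabla(W_2))$.
\end{prop}

\begin{proof}
If $B=\widetilde\Psi\circ E$, the components of $B_0$ are sums of elementary forms, by Proposition~\ref{general}. Conversely, suppose that $B_0$ kills the defect. The weight spaces of $\nabla(W_1)\otimes_R\nabla(W_2)$ are finite-dimensional, so $B_0=\Psi\circ\kappa_F$ for some large reducible $F$ and some $MA$-map $\Psi$. Take $W_1'=H_0(\nabla(W_1)\otimes F)$ and $W_2'=H_0(F^*\otimes\nabla(W_2))$. The source operator $E$ attached to the tautological maps $\alpha,\beta$ satisfies $B=\widetilde\Psi\circ E$.
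\end{proof}

\begin{lem}\label{basic}
Let $X,Y$ be finitely generated $P$-modules.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\cK(X\otimes F,Y)=\cK(X,F\otimes Y)$ and $\cK(X,F)=0$.
\item[$(ii)$] $\cK(X,R)=0$.
\item[$(iii)$] Let $X$ and $Y$ be generated in weights $\lambda$ and $\mu$, and let the relations of $Y$ have degree $>2\ell$. Then $\cK(X,Y)[\lambda+\mu+\ell]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A pair $X\otimes F\to F_0^*$, $Y\to F_0$ defines the same form as the associated pair $X\to(F\otimes F_0)^*$, $F\otimes Y\to F\otimes F_0$. By symmetry, this proves the first equality. A linear form on $X\otimes_RF$ is an $R$-map $X\to F^*$, so it is elementary.

Let $\mathcal H^\ell$ be the $G$-module of polynomials of degree $\ell$ on the light cone. Restrict them to an $N$-orbit parametrized by $\xi\in\mathbb R^n$. Then $\mathcal H^\ell$ becomes the span of the products of $\ell$ functions among $1,\xi_k,|\xi|^2$, with $R$ acting by differentiation. So it contains all polynomials of degree $\le\ell$, and it is killed by $R_+^{2\ell+1}$.

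A homogeneous linear form $\phi$ on $X$ defines the $R$-map $u\mapsto\phi(\exp(K_\xi)u)$. For large $\ell$ it takes its values in $\mathcal H^\ell$, and evaluation at $\xi=0$ recovers $\phi$. Hence $\phi$ is elementary on $X\otimes_RR=X$, which proves $(ii)$. In $(iii)$ the given $\ell$ is large enough, and every map from the free cover of $Y$ to $(\mathcal H^\ell)^*$ factors through $Y$.
\end{proof}

In particular, if $\nabla(W_1)$ or $\nabla(W_2)$ is irreducible, every SBDO comes from a source operator.

\subsection{The even-dimensional case}

\begin{lem}\label{scalar}
If $n$ is even, $\cK(R/q^k,R/q^{k'})=0$ for all $k,k'$.
\end{lem}

\begin{proof}
By functoriality we may assume $k=k'\ge1$. Let $\eta\in\n$ be a highest weight vector for~$M$. A non-zero $MA$-stable ideal of $R/q^k$ contains some $q^{k-1}\eta^l$. So it suffices to find, for each $l$, a module $F$ with $q^kF=0$ and $q^{k-1}\eta^lF\ne0$.

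Let $F$ be the Cartan product of $k-1$ copies of $\C^{n+2}$ and $l$ copies of one half-spin module of~$G$. The modules $F$ and $F^*$ are generated over $R$ by their parts of lowest weight. Hence an element of $R$ kills $F$ if and only if it kills the polynomials $\xi\mapsto\langle v,\exp(K_\xi)u\rangle$, for $u,v$ in these parts. These parts are spanned by $M$-translates of highest weight vectors. For such $u,v$ the polynomial is a multiple of $|\xi|^{2k-2}(\rho(\xi)s,s')^l$, where $s,s'$ are pure spinors. The linear form $(\rho(\xi)s,s')$ vanishes on an isotropic subspace of dimension $n/2$, so it is isotropic. It is non-zero for suitable $s,s'$. Our polynomials therefore span $|\xi|^{2k-2}$ times the harmonic polynomials of degree $l$. This space is killed by $q^k$ and not by $q^{k-1}\eta^l$.
\end{proof}

\begin{theor}\label{even}
Let $n$ be even and $W_1,W_2$ be arbitrary. Then $\cK(\nabla(W_1),\nabla(W_2))$ is finite-dimensional. So for all but finitely many types $U$, every SBDO from $\pi_{W_1}\otimes\pi_{W_2}$ to $\pi_U$ comes from a source operator.
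\end{theor}

\begin{proof}
The localization $R_{(q)}$ is a discrete valuation ring. Use the structure of its modules and clear denominators. We get $R$-maps $\nabla(W_i)\to X_i$ which become isomorphisms over $R_{(q)}$, where $X_i$ is a direct sum of modules $R$ and $R/q^k$. By Lemmas~\ref{basic} and~\ref{scalar}, $\cK(X_1,X_2)=0$. Hence the defect vanishes after localization at $(q)$. Its support is closed, is stable under $\C^\times\cdot\mathrm{SO}(n,\C)$, and does not contain the cone $q=0$. So it is contained in $\{0\}$.
\end{proof}

\subsection{The odd-dimensional case}\label{Sodd}

In this subsection $n=2m+1$. A \emph{long module} is a module $L(W)$ with $W$ long.

\begin{lem}\label{split}
As a $P$-module, $\nabla(W)$ is the sum of $L(W)$ and a free module if $W$ is long. It is $Z_p(F)\oplus Z_{p+1}(F)$ if $W=V_p(F)$ with $p<n$. Otherwise it is free.
\end{lem}

\begin{proof}
By Proposition~\ref{structure}, we only have to split $0\to Z_p\to\nabla(V_p)\to Z_{p+1}\to0$. The obstruction lies in $\Ext^1_R(Z_{p+1},Z_p)^{MA}=\Ext^{p+2}_R(F,Z_p)^{MA}$. The space $\Ext^j_R(F,\Ver_k)$ is zero for $j\ne n$, and is $F^*\otimes\chi_{-n}\otimes V_k$ for $j=n$. For $k<n$ it has no invariants, by \eqref{large} or, if $k=0$, by its weights. Shifting dimensions, the obstruction space equals $\Ext^2_R(F,F)^{MA}$. This is a subquotient of $\Hom_{MA}(V_2,F)=0$.
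\end{proof}

\begin{lem}\label{long}
If $L$ is a long module, $F\otimes L$ is a direct sum of long modules. Every long module is a direct summand of some $F\otimes L(\Sp,m)$.
\end{lem}

\begin{proof}
The composition factors of $F\otimes L$ are torsion and have non-integral highest weights, so they are long. No long module occurs in the maximal submodule of $\Ver(W)$ with $W$ long. Hence there are no extensions between them in $\mathcal O$.

It follows that the relation ``$L'$ is a summand of some $F\otimes L$'' is an equivalence relation on long modules. For $L=L(\sigma,\lambda)$, take $F$ of highest weight $(f_0,\sigma)$. Then $(\C,\lambda-f_0)$ occurs in $H_0(F\otimes L)$, so $L$ is equivalent to $L(\C,\lambda-f_0)$. The number $\lambda-f_0$ takes all sufficiently negative values in $n/2+\mathbb Z$. Thus there is only one class.
\end{proof}

By Lemma~\ref{split}, the next theorem computes the defect of any two principal series.

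\begin{theor}\label{odd}
Let $n=2m+1$, let $L,L'$ be long modules, and let $1\le p,p'\le m$. Then
\begin{align}
\cK(L,L')&=H_0(L\otimes L')_{>2m},\label{o1}\\
\cK(Z_1(F_1),L)&=H_1(F_1\otimes L)_{>m+1},\label{o2}\\
\cK(Z_p(F_1),Z_{p'}(F_2))&=H_{p+p'}(F_1\otimes F_2)_{>p+p'},\label{o3}
\end{align}
where the right-hand sides are embedded by the connecting homomorphisms. Up to symmetry, all other pairs of summands in Lemma~$\ref{split}$ have zero defect.
\end{theor}

\begin{proof}
Free and finite-dimensional summands are covered by Lemma~\ref{basic}. For $p\ge1$, the same lemma gives
\begin{equation}\label{inTor}
\cK(Z_p(F_1),Y)\subset\ker\big(Z_p(F_1)\otimes_RY\to\Ver_{p-1}\otimes_RY\big)=H_p(F_1\otimes Y).
\end{equation}
This is zero if $Y$ is long and $p\ge2$, because a long module has projective dimension $1$. If $Y=Z_{p'}(F_2)$ with $p'\ge1$, it is $H_{p+p'}(F_1\otimes F_2)$, the kernel of the map to $\Ver_{p-1}\otimes_R\Ver_{p'-1}$.

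\emph{The inclusions $\supset$.} By functoriality, $\kappa_F$ maps $H_p(F_1\otimes Y)$ into $H_p(F_1\otimes F)\otimes H_0(F^*\otimes Y)$, and likewise in the second variable. For $p\le m$, the weights of $H_p(F_1\otimes F)$ are $\le p$, by \eqref{kostant}. Those of $H_0(F\otimes L)$ are $\le m$, by Lemma~\ref{torsion}. So every $\kappa_F$ kills the three right-hand sides.

\emph{Proof of \eqref{o1}.} By Lemmas~\ref{basic}$(i)$ and~\ref{long}, we may assume $L=L(\Sp,m)$ and $L'=L(\sigma,\mu)$. The relations of $L'$ have degree $n-2\mu$. If $m+\mu+\ell\le2m$, this degree exceeds $2\ell$, and Lemma~\ref{basic}$(iii)$ applies.

\emph{Proof of \eqref{o2}.} As the resolution $\Ver_\bullet$ is minimal, $F_1\otimes Z_p(\C)$ is the sum of $Z_p(F_1)$ and a free module. So by the same two lemmas we may assume $F_1=\C$, $Z_1=R_+$ and $L=L(\sigma,\mu)$. Then $H_1(L)=(\sigma,n-\mu)$ has weight $\ge m+1$. If equality holds, the relations of $L$ are linear, and $\kappa_\C\colon H_1(L)\to\n\otimes(\sigma,\mu)$ is injective.

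\emph{Proof of \eqref{o3} and of the last assertion.} In the same way we reduce to the pair $Z_p(\C)$, $F\otimes Z_{p'}(\C)$, with $F$ irreducible, $p\ge p'\ge1$ and $r=n-p-p'\ge0$. The defect lies in the irreducible module $V_{p+p'}(F)$. This module has weight $>p+p'$ exactly when $r\le m$ and $f_r>0$. So we must show that the defect vanishes when
\begin{equation}\label{cond}
r>m,\qquad\text{or}\qquad f_r=0,\qquad\text{or}\qquad p>m.
\end{equation}

An $R$-map $Z_p(\C)\to F'$ is a $p$-cocycle of $\n$ with values in $F'$. Such a cocycle, a $p'$-cocycle with values in $F''$, and an invariant form $t$ on $F'\otimes F''\otimes F$ define an elementary form. The connecting homomorphisms are cap products with the tautological cocycles. So on $H_{p+p'}(F)$ this form is, up to sign, the pairing with the cup product. By Poincar\'e duality, it suffices to choose $F',F'',t$ such that
\[
H^p(\n,F')\otimes H^{p'}(\n,F'')\otimes H^r(\n,F)\to H^n(\n,\C)
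\]
is non-zero.

By \cite{ko}, $H^j(\n,F)$ is generated under $M$ by a cocycle $\omega_j\otimes v_j$. Here $\omega_j$ is a highest weight vector of the irreducible $M$-module $\Lambda^j\n^*$. The vector $v_j$ is the image of a highest weight vector of $F$ by a Weyl group element which depends only on $j$. On translates by $(g_1,g_2,g_3)\in M^3$, the triple product equals
\[
(g_1\omega_p\wedge g_2\omega_{p'}\wedge g_3\omega_r)\ t(g_1v_p,g_2v_{p'},g_3v_r).
\]
Both factors are analytic on the connected group $M^3$, and the first is not identically zero. The second is multiplicative under Cartan products. So it suffices to make the second factor non-zero when $F$ is a fundamental module satisfying \eqref{cond}.

Write $\C^{n+2}=\C e_-\oplus\C^n\oplus\C e_+$, with $e_\pm$ of weight $\pm1$, and put $\boldsymbol\Lambda^k=\Lambda^k\C^{n+2}$ for $0\le k\le m+1$. In $\boldsymbol\Lambda^k$, the $M$-module generated by $v_j$ is
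\[
e_+\wedge\Lambda^{k-1}\C^n\ \ (j<k),\qquad\Lambda^k\C^n\ \ (k\le j\le n-k),\qquad e_-\wedge\Lambda^{k-1}\C^n\ \ (j>n-k).
\]
In the spin module, it is the part of weight $\frac12$ if $j\le m$, and the part of weight $-\frac12$ otherwise. The following choices make the second factor non-zero. Below, $1\le k\le m$.
\begin{itemize}\itemsep=0pt
\item $F$ is the spin module (then exactly one of $p,r$ exceeds $m$), or $F=\boldsymbol\Lambda^k$ with $k>p+p'$. Take $F'=F$, $F''=\C$, and the invariant pairing.
\item $F=\boldsymbol\Lambda^k$ with $k\le\min(r,p+p')$. Write $k=k'+k''$ with $0\le k'\le\min(p,n-p)$ and $0\le k''\le p'$. Take $F'=\boldsymbol\Lambda^{k'}$, $F''=\boldsymbol\Lambda^{k''}$ and $t(u',u'',u)=\langle u'\wedge u'',u\rangle$.
\item $F=\boldsymbol\Lambda^k$ with $k>r$, so that $p>m$. Put $k'=\max(k,p'+r+1)\le m+1$ and $k''=k'-k\le p'$. Take $F'=\boldsymbol\Lambda^{k'}$, $F''=\boldsymbol\Lambda^{k''}$ and $t(u',u'',u)=\langle u',u''\wedge u\rangle$.\qedhere
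\end{itemize}
\end{proof}

\section{The SBDO for the tensor product of two spinorial representations}

\subsection{Operators with values in forms}

Let $\Psi^{(k)}$ be the map of \cite{ck} from $\Sp\otimes\Sp'$ onto the $k$-forms, and let $\pi_{k;\nu}$ be the principal series of weight $\nu$ on $k$-forms. For generic parameters, the source operators of Theorem~\ref{main} already give all the SBDO into $\pi_{k;\nu}$, of even or odd order.

\begin{prop}
Let $\lambda,\mu\notin\cD\cup\cT$ and $a,b\in\mathbb Z$. Every SBDO from $\pi_\lambda\otimes\pi'_\mu$ to $\pi_{k;\lambda+\mu+a+b}$ is $\widetilde\Psi^{(k)}\circ E$ for a source operator $E$ with values in $\pi_{\lambda+a}\otimes\pi'_{\mu+b}$.
\end{prop}

\begin{proof}
Lift the SBDO to one with values in $\Sp\otimes\Sp'$. By Proposition~\ref{layers} it has the form
\[
f\mapsto\phi(\partial_t-\partial_s)(Q^0_\lambda\otimes Q^0_\mu)f(x+s,x+t)|_{s=t=0},
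\]
where $\phi$ is an $M$-equivariant homogeneous polynomial of degree $a+b$ with values in $\End\Sp\otimes\End\Sp'$. We must write $\phi(\xi)$ as a sum of terms $\langle\alpha,\exp(K_\xi)\beta\rangle$. These terms are built from the blocks $F[-b]\to F[a]$ of $\exp(K_\xi)$.

The $M$-modules $\End\Sp$ and $\End\Sp'$ are summands of $\Lambda=\Lambda\C^n$, so we may take $\phi$ with values in $\Lambda\otimes\Lambda\simeq\End\Lambda$. Let $\varepsilon$ and $\iota$ be the exterior and interior products by $\xi$. By classical invariant theory, $\phi$ is a sum of terms $|\xi|^{2j}S\circ T$, where $S\in\End_M\Lambda$ and $T$ is one of $1$, $\varepsilon$, $\iota$, $\frac12|\xi|^2-\varepsilon\iota$. In $F=\Lambda\C^{n+2}$, with $e_\pm$ suitably normalized, we have for $\omega\in\Lambda$
\[
\exp(K_\xi)(e_-\wedge\omega)=e_-\wedge\omega+\varepsilon\omega+e_-\wedge e_+\wedge\iota\omega+e_+\wedge\big(\tfrac12|\xi|^2-\varepsilon\iota\big)\omega.
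\]
So each $T$ is obtained for some pair $(a,b)$. The module $\C^{n+2}$ gives the scalar $|\xi|^2$ for the pair $(1,1)$, and the scalar $1$ for the pairs $\pm(1,-1)$. Tensor products now give all the terms for all pairs.
\end{proof}

\subsection{The exceptional parameters}

\begin{theor}\label{sharp}
All the SBDO on $\pi_\lambda\otimes\pi'_\mu$, with values in any principal series, come from source operators if and only if $(\lambda,\mu)$ lies in none of the following sets:
\[
(\cT\times\cD)\cup(\cD\times\cT);\qquad\cD\times\cD\ \text{ if $n$ is odd};\qquad\cT\times\cT\ \text{ if $n=3$}.
\]
If $n$ is odd and $\lambda,\mu\in\cD$, a SBDO with values in $\pi_{(\tau,\nu)}$ comes from a source operator if and only if $\nu<n$ or it vanishes on $\ker\Di^{n-2\lambda}\otimes\ker\Di'^{\,n-2\mu}$.
\end{theor}

The even-dimensional case needs two more results.

\begin{lem}\label{dirac}
If $n$ is even, $\cK(C_d,C'_{d'})=0$ for all odd $d,d'$.
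\end{lem}

\begin{proof}
Assume $d=2k-1\le d'$. Write $\rho=\rho(x)$ and $\rho'=\rho'(x)$. Represent a homogeneous element of the defect by $f\in\C[x]\otimes\Sp\otimes\Sp'$. We apply Lemma~\ref{scalar} through the maps
\[
\rho\colon C_d\to\Sp\otimes R/q^k,\qquad\id\colon C_d\to\Sp\otimes R/q^j\quad(2j<d),
\]
and their analogues for $C'_{d'}$. If $d'>d$, we get that $q^k$ divides $\rho f$. Then $f$ lies in the image of $\rho^d$, so its class is zero.

If $d'=d$, we get that $f=q^{k-1}g$ and that $q$ divides $\rho\rho'g$. Identify $\Sp\otimes\Sp'$ with $\Lambda$. Then $\rho=\varepsilon-\iota$ and $\rho'=\pm(\varepsilon+\iota)$, where $\varepsilon,\iota$ are the products by $x$ and the sign depends on the parity of the form. Since $\varepsilon\iota+\iota\varepsilon=q$, we have $\varepsilon\iota g=qg_1$ for some $g_1$. It follows that $\varepsilon g_1=0$ and $\iota(g-g_1)=0$. If $g$ has positive degree, the exactness of the Koszul complex shows that $g\in\operatorname{im}\varepsilon+\operatorname{im}\iota=\operatorname{im}\rho+\operatorname{im}\rho'$. Again the class of $f$ is zero.

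There remains the case $\deg f=d-1$. Let $F$ be the $(d-1)$-th tensor power of a spin module of~$G$. Its matrix coefficients on $N$ span the polynomials of degree $\le d-1$. So the elementary forms attached to $F$ separate the elements of degree $d-1$ in $\cP\otimes_R\cP'$. As $R_+^dF=0$, they are elementary forms on $C_d\otimes_RC'_d$. Hence $f=0$.
\end{proof}

Let $n$ be even and $\lambda\in\cD$. Let $X_\lambda\subset C_{n-2\lambda}$ be the kernel of the map to $F_\lambda$ if $\lambda\in\cT$, and all of $C_{n-2\lambda}$ otherwise. By Proposition~\ref{layers} and Lemma~\ref{basic}, $\cK(\nabla_\lambda,\nabla'_\mu)=\cK(X_\lambda,X'_\mu)$ for $\lambda,\mu\in\cD$. Put
\[
\cN=\ker\big(X_\lambda\otimes_RX'_\mu\to C_{n-2\lambda}\otimes_RC'_{n-2\mu}\big).
\]

\begin{prop}\label{twistor}
Let $n$ be even and $\lambda,\mu\in\cD$. The defect is contained in $\cN$, and it contains all the components $(\tau,\nu)$ of $\cN$ with $\nu\ge m+1+\tau_{m-1}$. It is non-zero if and only if $\lambda$ or $\mu$ lies in~$\cT$.
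\end{prop}

\begin{proof}
The first inclusion follows from Lemma~\ref{dirac}. In particular the defect is zero if $\lambda,\mu\notin\cT$.

The kernel of $H_0(X_\lambda\otimes F)\to H_0(C_{n-2\lambda}\otimes F)$ is zero or a quotient of $H_1(F_\lambda\otimes F)$, and similarly for $\mu$. So $\kappa_F(\cN)$ lies in a sum of modules $V_1(F_0)\otimes(\sigma',\lambda')$, where $(\sigma',\lambda')$ occurs in $H_0$ of a torsion module. Let $(\tau,\nu)$ occur in such a product, and let $f$ be the highest weight of $F_0$. The coadjoint orbit of $\sigma'$ lies in the sum of those of $\tau$ and of the dual of $(f_0+1,f_2,\dots,f_m)$ \cite{he}. Weyl's inequality for the eigenvalues of a sum of Hermitian matrices gives $|\sigma'_m|\le\tau_{m-1}+|f_2|\le\tau_{m-1}+f_1$. By Lemma~\ref{torsion},
\[
\nu=1-f_1+\lambda'<m+1+\tau_{m-1}.
\]
This proves the second inclusion.

Finally let $\lambda\in\cT$. By symmetry we may assume $\lambda\le\mu$. Write $X'_\mu=\mathcal J/\mathcal J_0$, where $\mathcal J_0=\rho'(x)^{n-2\mu}\cP'$. The module $\mathcal J$ is $\cP'$ or $Z_1(F'_\mu)$, so it is generated in weight $\mu_0=\max(\mu,\frac12)<m$. Put $\nu=n-\lambda-\mu_0\ge m+1$.

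The weights $j$ of $F_\lambda$ are $\lambda,\lambda+1,\dots,-\lambda$, and $F_\lambda[j]$ contains $\rho(x)^{j-\lambda}\Sp$. Taking $j=\mu-\mu_0-\lambda$, we see that $F_\lambda\otimes_R\mathcal J_0=F_\lambda\otimes(\Sp',n-\mu)$ contains the type $(\C,\nu)$. The weights of $F_\lambda\otimes_R\mathcal J$ are at most $\mu_0-\lambda<\nu$. Therefore $(\C,\nu)$ occurs in
\[
H_1(F_\lambda\otimes X'_\mu)=\ker\big(\cI^1_\lambda\otimes_RX'_\mu\to\cP\otimes_RX'_\mu\big).
\]
Its image in $X_\lambda\otimes_RX'_\mu$ lies in $\cN$. This image is non-zero, because the weights of $\cI^2_\lambda\otimes_RX'_\mu$ are at least $n-\lambda+\mu_0>\nu$. By the second inclusion it lies in the defect.
\end{proof}

We have not determined which components of $\cN$ with $\nu\le m+\tau_{m-1}$ belong to the defect. This is not needed for Theorem~\ref{sharp}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Proposition~\ref{criterion}, we must decide when the defect vanishes. It does if $\lambda$ or $\mu$ is not in $\cD\cup\cT$, since one factor is then free. For $n$ even, the other cases are settled by Proposition~\ref{twistor}.

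Let $n$ be odd. If $\lambda\in\cD$, the only summand of $\nabla_\lambda$ which contributes is the long module $C_{n-2\lambda}\simeq\ker\Di^{n-2\lambda}$. If $\lambda\in\cT$, it is $Z_1(F_\lambda)$. We apply Theorem~\ref{odd}.

For $\lambda,\mu\in\cD$, the weights in \eqref{o1} are integers, which gives the last assertion. The tensor product of the two long modules has the cone $q=0$ as its support. So its weights are unbounded and the defect is non-zero.

For $\lambda\in\cT$ and $\mu\in\cD$, the space $H_1(F_\lambda\otimes C'_{n-2\mu})$ contains $F_\lambda[-\lambda]\otimes(\Sp',n-\mu)$. Its weight is $n-\lambda-\mu>m+1$, so the defect is non-zero by \eqref{o2}.

For $\lambda,\mu\in\cT$, the defect is $H_2(F_\lambda\otimes F'_\mu)_{>2}$. It is zero for $n\ge5$, by \eqref{kostant}. For $n=3$, the Cartan component $F$ of $F_\lambda\otimes F'_\mu$ has $f_1=1$, so $V_2(F)$ has weight $3$ and lies in the defect.
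\end{proof}

As an example, take $\lambda=\mu=\frac{n-1}2$. The symmetric trace-free part of
\[
(\rho(e_i)\partial_ju,v)-(\rho(e_i)u,\partial_jv)
\]
is the energy--momentum tensor of the Dirac field. It is a SBDO with $\nu=n$, and it does not vanish on pairs of solutions of the Dirac equation. So it comes from a source operator exactly when $n$ is even.

\subsection{The dimensions $n=1,2$ and the Rankin--Cohen brackets}\label{Slow}

Propositions~\ref{general} and~\ref{criterion} and Lemma~\ref{basic} hold for $n=1,2$ with the same proofs. For $n=1$ we have $\g=\mathfrak{sl}_2$, and the $R$-module $\nabla(W)$ is $R$ or $F\oplus R$. So the defect is zero. For $n=2$ we have $\g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and $\nabla(W)$ is an outer tensor product of two such modules. Outer products of elementary forms are elementary, so the defect is again zero. In these dimensions every SBDO, and in particular every Rankin--Cohen bracket, comes from a source operator for all values of the parameters.

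\end{document}
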